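\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Pw}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\res}{\mathord{\upharpoonright}}

\begin{document}
\title{On the complexity of powerset and the strengths of fragments of collection without choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The relation $x=\Pw(y)$ is $\Pi_1$, and $\ZFC$ proves that it is not $\Sigma_1$ in any parameter. This paper shows that the second fact depends on the Axiom of Choice. The main result is that if $\ZF$ is consistent, then there is a model of $\ZF$ in which $x=\Pw(y)$ is $\Sigma_1$ in the parameter $\omega_2$. In this model,
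\begin{enumerate}
\item the Takahashi hierarchy, in which quantifiers over subsets count as bounded, coincides level by level with the L\'evy hierarchy (in $\ZFC$ it is one level higher),
\item for a proper class of $\alpha$, every elementary submodel of $V_\alpha$ that includes $\omega_2+1$ is itself some $V_\beta$.
\end{enumerate}
The model is used to determine all implications between the L\'evy and Takahashi fragments of collection and separation over Mathias's theory $\M$. The final section shows that McKenzie's conservation theorem for $\Pi_{n+1}$-collection, in contrast, needs neither choice, nor powerset, nor $V=L$.
\end{abstract}

\section{Introduction}

Mathias \cite{mat01} and McKenzie \cite{mck19} compare the subsystems of $\ZFC$ obtained by adding fragments of separation and collection to a weak base theory $\M$. Two hierarchies of formulae are used to measure these fragments. The L\'evy classes $\Sigma_n$ are built from the $\Delta_0$-formulae. The Takahashi classes $\Sigma_n^\Pw$ are built in the same way from the $\Delta_0^\Pw$-formulae, in which $\forall x\subseteq y$ and $\exists x\subseteq y$ also count as bounded quantifiers. Up to provable equivalence, the hierarchies interleave:
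\begin{equation}\label{eq:chain}
\Sigma_1\subseteq\Sigma_1^\Pw\subseteq\Sigma_2\subseteq\Sigma_2^\Pw\subseteq\Sigma_3\subseteq\cdots.
\end{equation}
In $\ZFC$ the picture is completed by L\'evy's theorem \cite{lev65} that $H_\kappa$ is a $\Sigma_1$-elementary submodel of the universe for every uncountable cardinal $\kappa$. This implies that $x=\Pw(y)$ is not $\Sigma_1$ in any parameter. It also yields Takahashi's theorem \cite{tak72} that $\Sigma_n^\Pw=\Sigma_{n+1}$ for $n\geq 1$, whose first case is the familiar description of the $\Sigma_2$ properties as those that can be verified in some $V_\alpha$. The same argument underlies Mathias's proof that $\Sigma_1$-separation and $\Delta_0$-collection follow from his Axiom H, and McKenzie's treatment of $\Pi_1$-collection.

All of these proofs use choice, through the downward L\"owenheim--Skolem theorem. It is known that small elementary submodels need not exist in $\ZF$ (see \cite{usu21}). This does not decide the matter, because a $\Sigma_1$-statement may have a small witness that is not a hull of the given one. Indeed, when the parameters are hereditarily countable, a hereditarily countable witness always exists, by the L\'evy--Shoenfield absoluteness theorem of $\ZF$. Our main result shows that for larger parameters the situation can be as different from the one in $\ZFC$ as (\ref{eq:chain}) permits.

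\begin{theorem}\label{th:main}
If $\ZF$ is consistent, then $\ZF$ has a model in which the relation $x=\Pw(y)$ is $\Sigma_1$ in the parameter $\omega_2$. In this model, for all $n\geq 1$, every $\Sigma_n^\Pw$-formula is equivalent to a $\Sigma_n$-formula with parameter $\omega_2$, and no parameter is needed when $n\geq 2$.
\end{theorem}

By L\'evy--Shoenfield absoluteness, no hereditarily countable parameter could replace $\omega_2$ in the definition of powerset.

Section \ref{sec:formula} introduces a $\Sigma_1$-formula $S(v,\omega_2)$, which says that some set mapping onto $\omega_2$ has a colouring of pairs that respects a directed graph derived from $v$. By the Erd\H{o}s--Rado theorem, this never holds in $L$. In section \ref{sec:model} we add a witness to $S(V_\alpha,\omega_2)$ for a proper class of $\alpha$, each at a rank so high that $V_\alpha$ is unchanged. Section \ref{sec:powerset} contains the main argument, which shows that no other instance of $S$ has become true: any witness to $S(v,\omega_2)$ yields an elementary embedding of one of these $V_\alpha$ into $v$, and this embedding must be the identity. We also deduce that $\ZF$ does not prove $V_\kappa$ to be $\Sigma_1$-elementary in $V$ for inaccessible $\kappa$, assuming that such cardinals are consistent.

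Several ingredients come from earlier work. Kaplan and Shelah \cite{ks16} and Knight, Montalb\'an and Schweber \cite{kms16} exhibit homogeneous structures that exist in collapse extensions but, for cardinality reasons, have no copy in the ground model; partition theorems are used to the same effect in \cite{lz20}. Placing a structure at a high rank by means of Cohen subsets is the method of Jech and Sochor \cite[Chapter 6]{jec73}. Symmetric iterations along the ordinals in which every rank stabilises go back to Morris (see \cite{kar20}). Coding structures by graphs so as to control homomorphisms is due to Hedrl\'{\i}n and Pultr \cite{hp66}. What is new is the formula $S$ and the analysis of all of its witnesses.

In section \ref{sec:fragments} we return to fragments of collection. We show that, without choice,
\begin{enumerate}
\item the schemes of collection for $\Delta_0,\Delta_0^\Pw,\Pi_1,\Pi_1^\Pw,\Pi_2,\ldots$ form a strictly increasing sequence, even in the presence of full separation and Axiom H,
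\item none of these schemes, from $\Delta_0^\Pw$ onwards, implies separation for the next class in the list.
\end{enumerate}
With choice, every second step in each of these statements collapses. Finally, section \ref{sec:conservation} gives a short proof that $\Pi_{n+1}$-collection is $\Pi_{n+3}$-conservative over strong $\Pi_n$-collection for all $n$. This removes the assumptions of choice and $V=L$ from \cite[Theorems 3.4(II) and 5.6]{mck19}.

\section{Background}\label{sec:background}

We follow the notation of \cite{mck19}. The theory $\M^-$ consists of extensionality, emptyset, pair, union, infinity, set foundation, $\Delta_0$-separation, and transitive containment (every set is included in a transitive set). Adding powerset gives $\M$, and adding choice to $\M$ gives $\mathrm{Mac}$. Axiom H says that for every $u$ there is a transitive set that includes all transitive sets that inject into $u$. For a class $\Gamma$ of formulae, \emph{$\Gamma$-collection} and \emph{strong $\Gamma$-collection} consist, respectively, of the universal closures of
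\begin{gather*}
(\forall x\in a)\exists y\,\phi\Rightarrow\exists b(\forall x\in a)(\exists y\in b)\phi,\\
\exists b(\forall x\in a)(\exists y\,\phi\Rightarrow(\exists y\in b)\phi),
\end{gather*}
for $\phi\in\Gamma$. Parameters are allowed in all schemes.

It is convenient to list the two hierarchies together. Let $\Lambda_{2n}=\Pi_n$ and $\Lambda_{2n+1}=\Pi_n^\Pw$, where $\Pi_0=\Delta_0$ and $\Pi_0^\Pw=\Delta_0^\Pw$. We write $\exists\Lambda_k$ for the class obtained by prefixing existential quantifiers to $\Lambda_k$-formulae. So (\ref{eq:chain}) is the sequence $\exists\Lambda_0,\exists\Lambda_1,\ldots$. The following facts can be found in \cite[Sections 3 and 6]{mat01} and \cite[Section 2]{mck19}. In (II), the proof for the Takahashi classes is the same as for the L\'evy classes.

\begin{lemma}\label{lem:known}
\begin{itemize}
\item[(I)] $\M$ proves $\Delta_0^\Pw$-separation and the inclusions (\ref{eq:chain}).
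\item[(II)] Over $\M$, $\Lambda_k$-collection implies $\exists\Lambda_k$-collection and $\Lambda_k$-separation.
\item[(III)] Over $\M^-$, $\Pi_{n+1}$-collection implies strong $\Pi_n$-collection.
\item[(IV)] $\mathrm{Mac}+\mathrm{H}$ proves $\Delta_0$-collection and $\Sigma_1$-separation. For $n\geq 1$, it proves every $\Sigma_{n+1}$-formula equivalent to a $\Sigma_n^\Pw$-formula. \qed
\end{itemize}
\end{lemma}

A $\Delta_0^\Pw$-formula is absolute between the universe and every $V_\alpha$. We write $[A]^2$ for the set of two-element subsets of $A$, and call these \emph{edges}. A \emph{quadruple} is a four-element set. We use the Erd\H{o}s--Rado theorem in the following form: in $\ZFC+\mathrm{CH}$, every function from $[\omega_2]^2$ to $\omega$ is constant on the edges of some infinite set. For symmetric extensions we refer to \cite[Chapter 5]{jec73}. A poset is \emph{$\mu$-closed} if every descending sequence of length less than $\mu$ has a lower bound.

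\section{A $\Sigma_1$-formula}\label{sec:formula}

In this section we define the formula that will pick out ranks of the cumulative hierarchy.

\begin{definition}\label{df:colouring}
Let $R$ be a binary relation. An \emph{$R$-colouring} of a set $A$ is a pair of functions $\ell,g$ with domain $[A]^2$, where $\ell$ takes values in $\omega$, that satisfies the conditions below. We call $\ell(e)$ the \emph{level} of $e$. An edge of a quadruple $X$ is \emph{top} in $X$ if its level is maximal among the six edges of $X$. For every quadruple $X\subseteq A$,
\begin{itemize}
\item[(i)] the top edges of $X$ are neither all six edges, nor exactly two disjoint edges,
\item[(ii)] if $X=\{a,b,c,d\}$ and its top edges are exactly $\{a,b\}$, $\{b,c\}$, $\{c,d\}$, then $g(\{a,b\})=g(\{c,d\})$ and $\langle g(\{a,b\}),g(\{b,c\})\rangle\in R$.
\end{itemize}
\end{definition}

Both conditions hold automatically unless $X$ has two disjoint top edges. In particular, they hold if $X$ has a unique top edge.

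Fix a recursive enumeration $\phi_0,\phi_1,\ldots$ of the formulae with free variables among $x,y$, and let $m_0<m_1<\cdots$ be the primes greater than $3$.

\begin{definition}
Let $v$ be a transitive set. The directed graph $D(v)$ has a vertex $\hat x=\langle 0,x\rangle$ for each $x\in v$. Whenever $\langle v,\in\rangle\models\phi_i(x,y)$, it also has vertices $z_k=\langle 1,\langle i,x,y,k\rangle\rangle$ for $k<m_i$, and arcs
$$z_k\to z_{k+1 \bmod m_i},\qquad \hat x\to z_0,\quad \hat x\to z_1,\qquad \hat y\to z_0,\quad \hat y\to z_2.$$
There are no other vertices or arcs. We identify $D(v)$ with its set of arcs.
\end{definition}

Every vertex has an outgoing arc. If $v=V_\alpha$ for a limit ordinal $\alpha$, then all of the vertices belong to $v$.

\begin{lemma}\label{lem:graph}
Let $v,v'$ be transitive sets, with $v$ closed under pairing. If $F:D(v)\to D(v')$ is a homomorphism, then there is an elementary embedding $j:v\to v'$ with $F(\hat x)=\widehat{j(x)}$ for all $x\in v$.
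\end{lemma}

\begin{proof}
Suppose that $v\models\phi_i(x,y)$, and let $z_k$ be the associated vertices. Their image is a closed directed walk of length $m_i$. No vertex of the form $\hat x$ has an incoming arc, and every other vertex has exactly one outgoing arc. So the walk runs around one of the cycles of $D(v')$, whose length must divide $m_i$. This cycle, with vertices $z'_k$, therefore comes from some $x',y'$ with $v'\models\phi_i(x',y')$, and $F(z_k)=z'_{k+t}$ for some $t$.

The vertex $F(\hat y)$ has arcs to both $z'_t$ and $z'_{t+2}$. So it is $\hat x'$ or $\hat y'$, and $t,t+2\in\{0,1,2\}$ modulo $m_i$. Since $m_i\geq 5$, we get $t=0$. It follows that $F(\hat y)=\hat y'$ and $F(\hat x)=\hat x'$. Thus $j$ is well defined and preserves all formulae with two free variables. To handle a formula $\phi(x_1,\ldots,x_k)$, code $x_1,\ldots,x_k$ by a tuple $s\in v$, and apply this to the formulae ``$x_i$ is the $i$th entry of $s$'' and ``the entries of $s$ satisfy $\phi$''.
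\end{proof}

\begin{definition}
$S(v,\lambda)$ is the formula that says: $v$ is transitive, and there is a set $A$ that maps onto $\lambda$ and has a $D(v)$-colouring.
\end{definition}

The satisfaction relation of $v$, and hence $D(v)$, is a $\Sigma_1$-definable function of $v$ in $\ZF$. The remaining requirements are bounded. So $S$ is $\Sigma_1$.

\section{The model}\label{sec:model}

Throughout this section and the next, $V$ is a countable model of $\ZFC+V=L$. As is customary we write as if $V$ were transitive, but the arguments apply to any countable model. Fix a limit ordinal $\theta>\omega_2$ of $V$, and put $\theta_\xi=\theta+\omega\cdot(\xi+1)$. The forcing is defined inside $V$.

A \emph{label} is a triple $\langle\xi,\beta,i\rangle$, where $\xi$ is an ordinal, $\beta<\omega_2$ and $i<\omega$. We call $\xi$ its \emph{stage}. Let $U_\xi$ be the set of labels of stage $\xi$, and $U_{<\xi}$ the set of labels of smaller stage. Let $\mathcal G$ consist of the permutations that move only finitely many labels and preserve their first two coordinates.

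We define, by recursion on $\xi$, a poset $\PP_\xi$ with greatest element $1$, on which $\mathcal G$ acts by automorphisms. Once $\PP_\xi$ is given, say that a finite set $E$ of labels \emph{supports} a $\PP_\xi$-name if every $\pi\in\mathcal G$ that fixes $E$ pointwise fixes the name. Let $\HS^\xi_0=\emptyset$, let $\HS^\xi_{\alpha+1}$ consist of the subsets of $\HS^\xi_\alpha\times\PP_\xi$ that have a support, and take unions at limits. The union $\HS^\xi$ of these sets is the class of hereditarily symmetric names. Put
$$N_\xi=\HS^\xi_{\theta_\xi},\qquad \dot v_\xi=N_\xi\times\{1\},\qquad \tau_\xi=|\PP_\xi\times N_\xi|,\qquad \mu_\xi=(2^{\tau_\xi})^{++}.$$
A \emph{stem} for a label of stage $\xi$ is a function from an ordinal less than $\mu_\xi$ to $2$.

\begin{definition}
A condition $p\in\PP_\xi$ consists of
\begin{itemize}
\item[(i)] a finite set $\dom(p)\subseteq U_{<\xi}$, and a stem $c_p(u)$ for each $u\in\dom(p)$,
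\item[(ii)] for each $\eta<\xi$ and each edge $e\subseteq\dom(p)\cap U_\eta$, a level $\ell_p(e)\in\omega$ and a name $g_p(e)\in N_\eta$ that is supported by $\dom(p)$.
\end{itemize}
For each $\eta<\xi$ we require that the restriction $p\res\eta$ of these data to $U_{<\eta}$ belongs to $\PP_\eta$, and forces that $\ell_p$ and the values of the names $g_p(e)$ form a $D(\dot v_\eta)$-colouring of $\dom(p)\cap U_\eta$. We put $q\leq p$ if $\dom(q)\supseteq\dom(p)$, $\ell_q\supseteq\ell_p$, $g_q\supseteq g_p$, and $c_q(u)\supseteq c_p(u)$ for all $u\in\dom(p)$.
\end{definition}

The condition $\pi p$ is given by $c_{\pi p}(\pi u)=c_p(u)$, $\ell_{\pi p}(\pi e)=\ell_p(e)$ and $g_{\pi p}(\pi e)=\pi(g_p(e))$. Inductively, $\pi$ permutes $N_\eta$ and fixes $\dot v_\eta$, so this defines an automorphism. The action of $\pi$ on $\PP_\xi$ depends only on its restriction to $U_{<\xi}$. Hence if $E$ supports a $\PP_\xi$-name, then so does $E\cap U_{<\xi}$. The sets $\PP_\xi$ and $\HS^\xi_\alpha$ increase with $\xi$, so the $\mu_\xi$ are nondecreasing, and $\mu_0>\omega_2$.

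Say that $E\subseteq\dom(p)$ is \emph{closed} for $p$ if $E$ supports $g_p(e)$ for every edge $e\subseteq E$ on which $g_p$ is defined.

\begin{lemma}\label{lem:amalgam}
Let $p,q\in\PP_\xi$.
\begin{itemize}
\item[(I)] If $p$ and $q$ have the same levels and names, and compatible stems, on $\dom(p)\cap\dom(q)$, then they are compatible.
\item[(II)] If $E$ is closed for $p$, then the restriction $p\res E$ is a condition. If $p$ forces a statement about names supported by $E$, then so does $p\res E$.
\end{itemize}
\end{lemma}

\begin{proof}
For (I), take the union of the data of $p$ and $q$. Give the remaining edges within each stage the empty name, and distinct levels larger than all those already used. A quadruple that lies in neither $\dom(p)$ nor $\dom(q)$ contains one of the new edges, and so has a unique top edge. By induction on $\eta$, the restriction of the result to $U_{<\eta}$ is a condition extending $p\res\eta$ and $q\res\eta$.

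We prove (II) by induction on $\xi$. The induction hypothesis, applied to $p\res\eta$ for $\eta<\xi$, shows that $p\res E$ satisfies the requirement at stage $\eta$. So $p\res E$ is a condition. Given $q\leq p\res E$, choose $\pi\in\mathcal G$ that fixes $E$ pointwise and moves $\dom(p)\setminus E$ off $\dom(q)$. As $E$ is closed, $\pi p$ agrees with $p$ on $E$. By (I), $\pi p$ is compatible with $q$, and it forces the same statements as $p$ about names supported by $E$.
\end{proof}

In particular, any label can be added to the domain of a condition. Stems can also be extended freely. Suppose that $\xi\leq\zeta$ and $p\in\PP_\zeta$. If $r\leq p\res\xi$ in $\PP_\xi$, and $c$ assigns to the labels in $\dom(p)\setminus U_{<\xi}$ stems extending those of $p$, then we write $p[r,c]$ for the condition obtained from $p$ by substituting $r$ for $p\res\xi$ and $c$ for the remaining stems. The existence of $p[r,c]$ shows that $\PP_\xi$ is a complete subposet of $\PP_\zeta$. The assignments $c$ form a $\mu_\xi$-closed poset. Moreover:
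\begin{itemize}
\item[($\dagger$)] If $q\leq p[r,c]$ forces a statement about names supported by $\dom(p)\cup\dom(r)$, then so does some $p[r',c']\leq p[r,c]$.
\end{itemize}
To see this, restrict $q$ to the closed set $\dom(p)\cup\dom(q\res\xi)$.

Since $V$ is countable, there is a filter $G$ on $\bigcup_\xi\PP_\xi$ such that each $G_\xi=G\cap\PP_\xi$ is generic over $V$. Let $W_\xi$ be the collection of values of names in $\HS^\xi$. This is a symmetric extension of $V$, and hence a model of $\ZF$. Our model is
$$W=\bigcup_\xi W_\xi.$$

\begin{lemma}\label{lem:local}
For $\alpha\leq\theta_\xi$, the members of $W$ of rank less than $\alpha$ are exactly the values of the names in $\HS^\xi_\alpha$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$. The only point to check is that if $\alpha<\theta_\xi$, and $X\in W$ consists of values of names in $\HS^\xi_\alpha$, then $X$ has a name in $\HS^\xi_{\alpha+1}$. Take a name $\dot X\in\HS^\zeta$ for $X$, where $\zeta\geq\xi$, and $p\in G_\zeta$ whose domain supports $\dot X$.

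By ($\dagger$), for each $\dot y\in\HS^\xi_\alpha$, every $p[r,c]$ has an extension of the same form that decides $\dot y\in\dot X$. There are at most $\tau_\xi<\mu_\xi$ pairs $\langle\dot y,r\rangle$. By closure, there is therefore a dense set of $c$ with the following property: for each $\dot y$, the set of $r$ such that $p[r,c]$ decides $\dot y\in\dot X$ is dense below $p\res\xi$. Choose such a $c$ with $p[p\res\xi,c]\in G$. Then
$$\dot Z=\{\langle\dot y,r\rangle\mid \dot y\in\HS^\xi_\alpha,\ r\leq p\res\xi,\ p[r,c]\Vdash\dot y\in\dot X\}$$
has value $X$. If $\pi$ moves only labels in $U_{<\xi}\setminus\dom(p)$, then $\pi\dot X=\dot X$ and $\pi(p[r,c])=p[\pi r,c]$, so $\pi\dot Z=\dot Z$. Thus $\dot Z\in\HS^\xi_{\alpha+1}$.
\end{proof}

So the value $v_\xi$ of $\dot v_\xi$ is $V^W_{\theta_\xi}$, the set of all members of $W$ of rank less than $\theta_\xi$. As $\PP_0$ is trivial, $V^W_{\theta_0}=V_{\theta_0}$. In particular $V$ and $W$ agree on $\omega_2$.

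\begin{lemma}\label{lem:ZF}
$W\models\ZF$.
\end{lemma}

\begin{proof}
$W$ is the union of a chain of transitive models of $\ZF$, and powerset holds by Lemma \ref{lem:local}. It remains to prove separation and collection. For limit $\xi$ let $w_\xi=\bigcup_{\eta<\xi}v_\eta$. This is the value of the name $\dot w_\xi=(\bigcup_{\eta<\xi}N_\eta)\times\{1\}$, which has empty support. It suffices to find, for each formula $\phi$, a closed unbounded class $C_\phi$ of limit ordinals, definable in $V$, such that $\phi$ is absolute between $w_\xi$ and $W$ for all $\xi\in C_\phi$.

Atomic formulae and connectives present no difficulty. Consider $\exists y\,\phi(\vec x,y)$. Given $r\in\PP_\eta$ and a tuple $\dot{\vec x}$ from $N_\eta$, let $b(\eta,r,\dot{\vec x})$ be the least $\xi\in C_\phi$ above $\eta$, if there is one, such that $r$ forces in $\PP_\xi$ that $\dot w_\xi\models\exists y\,\phi(\dot{\vec x},y)$. Let $C$ be the class of $\xi\in C_\phi$ such that $b(\eta,r,\dot{\vec x})<\xi$ whenever $\eta<\xi$ and this value is defined. This class is closed and unbounded.

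Suppose that $\xi\in C$, $\vec x\in w_\xi$ and $W\models\exists y\,\phi(\vec x,y)$. Choose names $\dot{\vec x}$ in some $N_\eta$ with $\eta<\xi$. For large $\zeta\in C_\phi$ we have $w_\zeta\models\exists y\,\phi(\vec x,y)$. This is forced by some $q\in G_\zeta$ whose domain supports the names. By Lemma \ref{lem:amalgam}(II), it is forced by $r=q\res\eta$. So $b=b(\eta,r,\dot{\vec x})$ is defined and less than $\xi$. Since $r\in G$ and $b\in C_\phi$, there is $y\in w_b\subseteq w_\xi$ with $W\models\phi(\vec x,y)$. Hence $C$ serves for $\exists y\,\phi$.
\end{proof}

For a label $u$, let $x_u$ be the union of the stems that $G$ assigns to $u$. Its canonical name $\dot x_u$ satisfies $\pi\dot x_u=\dot x_{\pi u}$.

\begin{lemma}\label{lem:witness}
For every $\xi$, $W\models S(v_\xi,\omega_2)$.
\end{lemma}

\begin{proof}
By genericity the $x_u$ are distinct. Let $A=\{x_u\mid u\in U_\xi\}$, and map $x_{\langle\xi,\beta,i\rangle}$ to $\beta$. For $p\in G$ and an edge $e=\{u,u'\}\subseteq\dom(p)\cap U_\xi$, give $\{x_u,x_{u'}\}$ the level $\ell_p(e)$ and the value of $g_p(e)$. Every quadruple from $U_\xi$ lies in the domain of some member of $G$, so this is a $D(v_\xi)$-colouring. The canonical $\PP_{\xi+1}$-names of $A$, the surjection and the colouring are fixed by all of $\mathcal G$, and are built from names with finite supports. So these objects belong to $W_{\xi+1}$.
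\end{proof}

\section{The complexity of powerset}\label{sec:powerset}

In this section we show that Lemma \ref{lem:witness} accounts for all true instances of $S(v,\omega_2)$. The idea is that any witness must contain an element that depends on a generic label. By varying this label we obtain many elements, and Definition \ref{df:colouring} compels the colouring on these elements to reproduce the generic one.

\begin{lemma}\label{lem:extract}
If $W\models S(v,\omega_2)$, then there are $\xi<\zeta$ such that $V[G_\zeta]$ contains a homomorphism from $D(v_\xi)$ to $D(v)$.
\end{lemma}

\begin{proof}
Choose $\zeta$ such that $W_\zeta$ contains $v$, a set $A$, a surjection $h:A\to\omega_2$, and a $D(v)$-colouring $\ell,g$ of $A$. In this proof, conditions belong to $\PP_\zeta$ and names belong to $\HS^\zeta$. Fix names for these objects, and $p_0\in G$ that forces them to have the stated properties and whose domain $E$ supports them. For $a,b\in A$, write $\ell(a,b)$ for $\ell(\{a,b\})$ if $a\neq b$, and put $\ell(a,a)=*$.

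\medskip\noindent\textbf{Step 1: some element of $A$ has no name supported by $E$.}
Suppose otherwise. By Lemma \ref{lem:amalgam}(II), every true statement about names supported by $E$ is forced by a member of $G$ obtained from $p_0$ by extending its stems. These members of $G$ form a filter $H$ that is generic for a $\mu_0$-closed poset. In $V[H]$ choose, for each $\beta<\omega_2$, a name $\dot a_\beta$ supported by $E$ such that some member of $H$ forces $\dot a_\beta\in\dot A$ and $\dot h(\dot a_\beta)=\beta$. The values $a_\beta$ are distinct. The function $\{\beta,\beta'\}\mapsto\ell(a_\beta,a_{\beta'})$ lies in $V[H]$, and hence in $V$. By the Erd\H{o}s--Rado theorem, some quadruple of $A$ has six edges of the same level. This contradicts Definition \ref{df:colouring}(i).

\medskip\noindent\textbf{Step 2: isolating one label.}
Let $a$ be an element given by Step 1. Take $q\leq p_0$ in $G$ whose domain supports a name for $a$. Add the labels of $\dom(q)\setminus E$ to $E$ one at a time, in order of nondecreasing stage. Each set obtained is closed for $q$. So there are $E'\supseteq E$ and $u\notin E'$, with $E'$ and $E'\cup\{u\}$ closed, such that $a$ has a name $\dot a$ supported by $E'\cup\{u\}$, but
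\begin{equation}\label{eq:nosupport}
a\text{ has no name supported by }E'.
\end{equation}
By Lemma \ref{lem:amalgam}(II), some $p\leq p_0$ in $G$ with domain $E'\cup\{u\}$ forces $\dot a\in\dot A$.

Let $\xi$ be the stage of $u$, and let $n_0$ exceed all levels used by $p$. Let $I$ be the set of labels outside $E'$ with the same first two coordinates as $u$. For $w\in I$, let $\pi_w$ be the transposition of $u$ and $w$ (the identity if $w=u$), let $\dot a_w=\pi_w\dot a$, and let $a_w$ be its value. If $\pi$ fixes $E'$ pointwise, then $\pi\dot a_w=\dot a_{\pi w}$.

\medskip\noindent\textbf{Step 3: making the levels uniform.}
A \emph{type} is a pair $t=\langle n,\dot x\rangle$ with $n_0\leq n<\omega$ and $\dot x\in N_\xi$. An edge has this type if it is given the level $n$ and the name $\dot x$. Fix distinct $w,w'\in I$. Suppose that $r\leq p\res\xi$ in $\PP_\xi$ and $\dom(r)$ supports $\dot x$, that $c$ assigns to $E'\setminus U_{<\xi}$ stems extending those of $p$, and that $d,d'$ are stems extending $c_p(u)$. Let $q(r,t,c,d,d')$ be the common extension of $\pi_wp$, $\pi_{w'}p$ and $r$, with domain $\dom(r)\cup E'\cup\{w,w'\}$, that has the stems of $r$, the stems $c$, the stem $d$ at $w$ and the stem $d'$ at $w'$, and in which $\{w,w'\}$ has type $t$. This is a condition, because any quadruple containing $w$ and $w'$ has a unique top edge.

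Call $\langle c,d,d'\rangle$ \emph{decisive} if, for each $t$, the set of $r$ such that $q(r,t,c,d,d')$ decides the value of $\dot\ell(\dot a_w,\dot a_{w'})$ is dense below $p\res\xi$. There are at most $\tau_\xi$ pairs $\langle r,t\rangle$. So, by ($\dagger$) and $\mu_\xi$-closure, every triple has a decisive extension. The \emph{table} of a decisive triple is the set of $\langle r,t,k\rangle$ such that $q(r,t,c,d,d')$ forces the value to be $k$. By symmetry, these notions do not depend on the choice of $w,w'$. There are at most $2^{\tau_\xi}$ tables.

Start from any $c_0$ and any stem $e_0\supseteq c_p(u)$. For $\alpha<(2^{\tau_\xi})^+$, choose a decisive triple $\langle c_{\alpha+1},d_\alpha,e_{\alpha+1}\rangle$ extending $\langle c_\alpha,e_\alpha,e_\alpha\rangle$, and take unions at limits. Some six of these triples, with indices $\alpha_0<\cdots<\alpha_5$, have the same table $T$. Put $d^i=d_{\alpha_i}$ and $c=c_{\alpha_5+1}$. For $i<j<6$, the triple $\langle c,d^i,d^j\rangle$ extends a decisive triple with table $T$. Let $p^*$ be $p$ with its stems extended to $c$ on $E'\setminus U_{<\xi}$ and to $d^0$ at $u$. As $c_0$ and $e_0$ were arbitrary, genericity allows us to assume that $p^*\in G$.

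Call $w\in I$ a \emph{copy of index $i$}, where $i<6$, if $\pi_wp\in G$ and $d^i\subseteq x_w$. So $u$ is a copy of index $0$. For a type $t$, let $L(t)$ be the unique $k$ such that $\langle r,t,k\rangle\in T$ for some $r\in G$. We have established the first of the following two facts.
\begin{itemize}
\item[(A)] If $w\neq w'$ are copies of different indices, and $\{w,w'\}$ has type $t$ in $G$, then $a_w,a_{w'}\in A$ and $\ell(a_w,a_{w'})=L(t)$.
\item[(B)] Let $X$ be a finite set of copies. Prescribe finitely many new points, an index for each, and a type for each edge that joins a new point to a new point or to a point of $X$. Suppose that, when the names are evaluated, every quadruple of these points that contains a new point satisfies Definition \ref{df:colouring} for $D(v_\xi)$. Then there are copies outside $X$ that realise the prescription in $G$.
\end{itemize}
To prove (B), take $q\leq p^*$ in $G$ with $X\subseteq\dom(q)$, such that $q\res\xi$ forces the supposition and its domain supports the prescribed names. Restrict $q$ to $\dom(q\res\xi)\cup E'\cup X$, and call the result $q_0$. Adjoin unused labels from $I$ as the new points, with the prescribed types and stems $d^i$, and join each of them to $E'$ as $u$ is joined in $p$. Consider a quadruple that contains a new point and meets $E'$. If its other three points are in $E'$, then it repeats a quadruple of $p$. Otherwise its top edges have level at least $n_0$ and avoid $E'$, so no two of them are disjoint. We have therefore formed a condition. The new labels can be chosen outside the domain of any given extension of $q_0$. So (B) follows from Lemma \ref{lem:amalgam}(I) and genericity.

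\medskip\noindent\textbf{Step 4: the values of $L$.}
We first show that $L(t)\neq *$ for every $t$. Suppose that $L(t)=*$, and let $w\neq u$ be a copy of index $0$. By (B), some copy $w'$ of index $1$ is joined to both $u$ and $w$ by edges of type $t$. By (A), $a_w=a_{w'}=a$. Now consider the name
$$\dot b=\{\langle\dot z,q\rangle\mid \text{for some }w\in I\text{ and }\langle\dot z,q'\rangle\in\dot a_w,\ q\leq q'\text{ and }q\leq\pi_wp^*\}.$$
It is supported by $E'$. Its value is the union of the $a_w$ for copies $w$ of index $0$, which is $a$. This contradicts (\ref{eq:nosupport}). So distinct copies of different indices give distinct elements of $A$ whenever the edge between them has level at least $n_0$.

Write $L(n)$ for $L(\langle n,\emptyset\rangle)$. Suppose that $L(n)$ takes the same value for six different $n$. By (B), there are four copies, of different indices, whose six edges have the corresponding six types. They give a quadruple of $A$ whose edges all have the same level, which is impossible. So the sequence $L(n)$ is not nonincreasing. Fix $m<n$ with $L(m)<L(n)$, and call edges of type $\langle m,\emptyset\rangle$ \emph{low}.

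We claim that
\begin{equation}\label{eq:constant}
L(\langle n,\dot x\rangle)=L(n)\quad\text{for all }\dot x\in N_\xi.
\end{equation}
By (B), there are four copies of different indices that form a $4$-cycle whose edges alternate between the types $\langle n,\emptyset\rangle$ and $\langle n,\dot x\rangle$, and whose diagonals are low. If (\ref{eq:constant}) failed for $\dot x$, then the corresponding quadruple of $A$ would have exactly two top edges, and these would be disjoint. This contradicts Definition \ref{df:colouring}(i).

\medskip\noindent\textbf{Step 5: the homomorphism.}
In $V[G_\zeta]$ choose a name $\dot x\in N_\xi$ for each vertex $x$ of $D(v_\xi)$. Write $g(w,w')$ for $g(\{a_w,a_{w'}\})$. If $x\to y$ is an arc of $D(v_\xi)$, an \emph{$(x,y)$-path} is a sequence $w_1,w_2,w_3,w_4$ of distinct copies of different indices such that $\{w_1,w_2\}$ and $\{w_3,w_4\}$ have type $\langle n,\dot x\rangle$, $\{w_2,w_3\}$ has type $\langle n,\dot y\rangle$, and the other three edges are low. This configuration satisfies Definition \ref{df:colouring} for $D(v_\xi)$. By (A) and (\ref{eq:constant}), the top edges of the corresponding quadruple of $A$ form the same path. So Definition \ref{df:colouring}(ii) gives
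\begin{equation}\label{eq:path}
g(w_1,w_2)=g(w_3,w_4),\qquad g(w_1,w_2)\to g(w_2,w_3)\text{ in }D(v).
\end{equation}

An \emph{$x$-edge} is an edge of type $\langle n,\dot x\rangle$ that joins two copies of different indices less than $4$. By (B), $x$-edges exist. We claim that $g$ takes the same value on all of them. Fix an arc $x\to y$. Suppose first that $e,e'$ are disjoint $x$-edges, and that the four edges between them have distinct levels greater than $n$. Prescribe new points $w_3,w_4$, of indices $4$ and $5$, that complete both $e$ and $e'$ to $(x,y)$-paths. Two of the quadruples involved are these paths. Every other one meets both $e$ and $e'$, and so has a unique top edge. Thus (B) applies, and by (\ref{eq:path}) the value of $g$ on both $e$ and $e'$ is $g(w_3,w_4)$. Now let $e,e'$ be arbitrary $x$-edges. By (B) there is a third $x$-edge, disjoint from both, that is joined to the points of $e\cup e'$ by edges whose levels are distinct and larger than all of the others present. The previous case now proves the claim.

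Let $F(x)$ be the common value of $g$ on $x$-edges. If $x\to y$, then (B) provides an $(x,y)$-path with indices $0,1,2,3$. Its first edge is an $x$-edge and its middle edge is a $y$-edge. By (\ref{eq:path}), $F(x)\to F(y)$. So $F\in V[G_\zeta]$ is a homomorphism.
\end{proof}

\begin{lemma}\label{lem:rigid}
Assume that $V$ has no inaccessible cardinal. Let $\alpha$ be a limit ordinal, let $v\in W$ be transitive, and let $j:V^W_\alpha\to v$ be an elementary embedding that belongs to some $V[G_\zeta]$. Then $j$ is the identity. If $\alpha=\theta_\xi$, then $v=v_\xi$.
\end{lemma}

\begin{proof}
Every element of $V_\alpha^W$ lies in the domain of a rank function belonging to $V_\alpha^W$. So $\mathrm{rank}(j(x))=j(\mathrm{rank}(x))$. Suppose that $\kappa$ is the least rank of a set moved by $j$. If $j(\kappa)=\kappa$, then for each $x$ of rank $\kappa$ we have $j(x)\subseteq V^W_\kappa$, and so $j(x)=x$. Hence $j(\kappa)>\kappa$, and $\kappa$ is a limit ordinal greater than $\omega$. Since $\kappa$ is not inaccessible in $V$, there are $x\in V_\kappa$ and a cofinal function $f:x\to\kappa$ in $V$. Both belong to $V_\alpha^W$. Now $j(f)$ is a cofinal function from $j(x)=x$ to $j(\kappa)$. But $j(f)(y)=j(f(y))=f(y)<\kappa$ for all $y\in x$, which is a contradiction.

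If $\alpha=\theta_\xi$, then by elementarity every element of $v$ has its rank in $v$, and $v$ contains no limit ordinal above $\theta+\omega\cdot\xi$. So $v\subseteq v_\xi$, and therefore $v=v_\xi$.
\end{proof}

Lemmas \ref{lem:witness}, \ref{lem:extract}, \ref{lem:graph} and \ref{lem:rigid} yield:

\begin{theorem}\label{th:S}
If $V$ has no inaccessible cardinal, then in $W$, $S(v,\omega_2)$ holds if and only if $v=V_{\theta_\xi}$ for some ordinal $\xi$. \qed
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:main}]
If $\ZF$ is consistent, then $\ZFC+V=L$ has a countable model without inaccessible cardinals. Form $W$ over this model. By Theorem \ref{th:S}, in $W$ every $\Delta_0^\Pw$-formula $\psi(\vec x)$ is equivalent to both
$$\exists v(S(v,\omega_2)\land\vec x\in v\land\psi^v(\vec x))\quad\text{and}\quad\forall v(S(v,\omega_2)\land\vec x\in v\Rightarrow\psi^v(\vec x)),$$
where $\psi^v$ is the relativisation of $\psi$ to $v$. So $\psi$ is $\Delta_1$ in the parameter $\omega_2$. This applies in particular to $x=\Pw(y)$. Substituting the appropriate one of these forms for the matrix of a $\Sigma_n^\Pw$-formula gives a $\Sigma_n$-formula. For $n\geq 2$ the parameter can be eliminated, because ``$\lambda=\omega_2$'' is $\Sigma_2$.
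\end{proof}

Since the L\'evy hierarchy is proper, $\Sigma_{n+1}\not\subseteq\Sigma_n^\Pw$ in $W$ for every $n\geq 1$. So no case of Takahashi's theorem is provable in $\ZF$. The L\"owenheim--Skolem theorem fails in $W$ in the following strong form.

\begin{corollary}
The model of Theorem \ref{th:main} satisfies: if $\alpha>\omega_2$, $V_\alpha$ is $\Sigma_1$-elementary in the universe, and $\omega_2+1\subseteq X\prec V_\alpha$, then $X=V_\beta$ for some $\beta$.
\end{corollary}

\begin{proof}
The structure $V_\alpha$ satisfies $\forall x\exists v(x\in v\land S(v,\omega_2))$, and hence so does the transitive collapse of $X$. As $S$ is $\Sigma_1$, Theorem \ref{th:S} shows that this collapse is a union of limit ranks, and so is some $V_\beta$ with $\beta$ a limit. By Lemma \ref{lem:rigid}, the inverse of the collapsing map is the identity.
\end{proof}

\begin{corollary}
\begin{itemize}
\item[(I)] If $\ZF$ is consistent, then there is a $\Sigma_2$-sentence that is not equivalent in $\ZF$ to any $\Sigma_1^\Pw$-sentence.
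\item[(II)] If $\ZFC$ is consistent with an inaccessible cardinal, then $\ZF$ is consistent with the existence of an inaccessible $\kappa$ such that $V_\kappa=L_\kappa$ and $V_\kappa$ is not $\Sigma_1$-elementary in the universe.
\end{itemize}
\end{corollary}

\begin{proof}
Let $\sigma(\lambda)$ be the $\Sigma_1$-formula saying that some set $A$ maps onto $\lambda$ and carries a function $[A]^2\to\omega$ that is not constant on the edges of any quadruple. Then $\sigma(\omega_2)$ is false in $V$, by the Erd\H{o}s--Rado theorem, and true in $W$, whichever $\theta$ was chosen. A $\Sigma_1^\Pw$-sentence that is true in $V$ remains true in $W$ when $\theta$ is large enough. So the $\Sigma_2$-sentence $\neg\sigma(\omega_2)$ proves (I). For (II), note that section \ref{sec:model} makes no assumption about inaccessibles, and take $\theta$ above an inaccessible cardinal of $V$.
\end{proof}

\section{The strength of collection and separation over $\M+\mathrm{H}$}\label{sec:fragments}

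By Lemma \ref{lem:known}(IV), $\mathrm{Mac}+\mathrm{H}$ proves $\Lambda_0$-collection and $\Lambda_2$-separation. Over this theory, for $n\geq 1$, $\Lambda_{2n-1}$-collection is equivalent to $\Lambda_{2n}$-collection, and $\Lambda_{2n+1}$-separation is equivalent to $\Lambda_{2n+2}$-separation. In this section we show that all of these facts fail without choice. The proof uses initial segments of a nonstandard model, in the manner of \cite[Section 4]{mck19}.

\begin{theorem}\label{th:fragments}
Assume that $\ZF$ is consistent, and let $k\in\omega$.
\begin{itemize}
\item[(I)] $\M+\mathrm{H}$, together with full separation and $\Lambda_j$-collection for all $j<k$, does not prove $\Lambda_k$-collection.
\item[(II)] $\M+\mathrm{H}+\Lambda_{k+1}$-collection does not prove $\Lambda_{k+2}$-separation.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\mathcal W$ be the model of Theorem \ref{th:main} if $k$ is even, and a model of $\ZFC$ if $k$ is odd. In either case, every $\exists\Lambda_{k+1}$-formula is equivalent in $\mathcal W$ to an $\exists\Lambda_k$-formula with parameter $\omega_2$, which we suppress. By passing to an elementary extension, we may assume that $\mathcal W$ has nonstandard natural numbers.

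Work in $\mathcal W$. Let $C$ be the class of limit ordinals $\alpha>\omega_2$ such that $V_\alpha$ is $\Lambda_{k+1}$-elementary in the universe and every well-ordering in $V_\alpha$ has order type less than $\alpha$. By reflection, $C$ is unbounded. The statement ``$v=V_\alpha$ for some $\alpha\in C$'' is $\exists\Lambda_{k+1}$. Indeed, elementarity is automatic if $k=0$. If $k\geq1$, it amounts to saying that every $\Lambda_{k+1}$-statement that holds in $v$ is true, and this is expressed using the satisfaction predicate for $\Lambda_{k+1}$. So the statement is equivalent to $\exists z\,\chi(v,z)$ for some $\chi\in\Lambda_k$.

Let $\psi(i,s)$ be the $\Lambda_k$-formula saying that $s$ is a sequence $\langle\langle v_j,z_j\rangle\mid j\leq i\rangle$ with $\chi(v_j,z_j)$ for all $j\leq i$, and $\langle v_j,z_j\rangle\in v_{j+1}$ for all $j<i$. For $i\in\omega$, let $\gamma_i$ be the least $\alpha$ such that $V_\alpha=v_i$ for some such sequence. The $\gamma_i$ belong to $C$. Deleting the last term of a sequence shows that $\gamma_i<\gamma_{i+1}$ and that $\psi(i,s)$ has a solution $s\in V_{\gamma_{i+1}}$. By minimality, it has no solution in $V_{\gamma_i}$.

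Let $\mathcal N_1$ be the union of the $V_{\gamma_i}$ over all $i\in\omega^{\mathcal W}$, and let $\mathcal N_2$ be their union over the standard $i$. Both are models of $\M$. By the Tarski--Vaught test both are $\Lambda_{k+1}$-elementary in $\mathcal W$, and $\psi$ is absolute for them. Both also satisfy H. For if $u\in V_{\gamma_i}$, then the Hartogs number $\rho$ of $\Pw(u)$ is less than $\gamma_i$, and every transitive set that injects into $u$ is included in $V_\rho$.

The model $\mathcal N_1$ is a rank of $\mathcal W$, so it satisfies full separation. If $k\geq 1$, then $V_{\gamma_i}$ contains a witness to every true $\exists\Lambda_{k-1}$-statement with parameters in $V_{\gamma_i}$. So $\mathcal N_1$ satisfies $\Lambda_{k-1}$-collection. It satisfies $(\forall i\in\omega)\exists s\,\psi(i,s)$, but none of its elements contains a witness for each $i$. This proves (I).

Suppose that $\mathcal N_2\models(\forall x\in a)\exists y\,\phi(x,y)$, where $\phi\in\Lambda_{k+1}$. Then $\mathcal W\models(\forall x\in a)(\exists y\in V_{\gamma_i})\phi(x,y)$ for every nonstandard $i$. The least $i$ with this property in $\mathcal W$ is therefore standard. So $\mathcal N_2$ satisfies $\Lambda_{k+1}$-collection. On the other hand, the $\Lambda_{k+2}$-formula $\forall s\,\neg\psi(i,s)$ defines the nonstandard numbers in $\mathcal N_2$, and these do not form a set. This proves (II).
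\end{proof}

Together with Lemma \ref{lem:known}(I) and (II), this determines all of the implications.

\begin{corollary}
Assume that $\ZF$ is consistent. Let $T$ be $\M$ or $\M+\mathrm{H}$. The theory $T+\Lambda_j\text{-collection}+\Lambda_k\text{-separation}$ proves $\Lambda_m$-collection if and only if $m\leq j$. It proves $\Lambda_m$-separation if and only if $m\leq\max(j,k,1)$. \qed
\end{corollary}

\section{The strength of $\Pi_n$-collection over $\M^-$}\label{sec:conservation}

McKenzie \cite{mck19} proves that $\Pi_{n+1}$-collection is $\Pi_{n+3}$-conservative over strong $\Pi_n$-collection when the base theory is $\M$ and $n\geq1$, when it is $\mathrm{Mac}$, and when it is Kripke--Platek Set Theory with Infinity and $V=L$. His proof for $\mathrm{Mac}$ and $n=0$ passes from $\Delta_0^\Pw$-collection to $\Pi_1$-collection, a step that is unavailable without choice by Theorem \ref{th:fragments}. The conservation theorem nevertheless survives. The argument below combines Gaifman's splitting of elementary extensions \cite{gai72} with saturation, in the spirit of \cite{avi02}.

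\begin{theorem}
Let $n\in\omega$, and let $T$ be $\M^-$ or $\M$, possibly extended by $\Sigma_{n+3}$-sentences. Then $T+\Pi_{n+1}$-collection is $\Pi_{n+3}$-conservative over $T+{}$strong $\Pi_n$-collection.
\end{theorem}

\begin{proof}
The first theory includes the second, by Lemma \ref{lem:known}(III). Let $\mathcal A$ be a model of the second theory. It suffices to find a model of $T+\Pi_{n+1}$-collection that satisfies every $\Sigma_{n+3}$-sentence true in $\mathcal A$. Let $\mathcal K$ be an $|A|^+$-saturated elementary extension of $\mathcal A$. Let $\mathcal N$ consist of those $x$ such that $\mathcal K\models x\in t$ for some $t\in A$. Then $A\subseteq N$, and $N$ is transitive in $\mathcal K$ by transitive containment.

Let $\phi(\vec x,y)$ be $\Pi_n$ and let $t\in A$. Strong collection in $\mathcal A$, applied to a Cartesian power of $t$, gives $b\in A$ such that
$$(\forall\vec x\in t)(\exists y\,\phi(\vec x,y)\Rightarrow(\exists y\in b)\phi(\vec x,y)).$$
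This also holds in $\mathcal K$. By the Tarski--Vaught test, $\mathcal N$ is $\Sigma_{n+1}$-elementary in $\mathcal K$. So $\Pi_{n+2}$-statements with parameters in $A$ pass from $\mathcal A$ to $\mathcal K$, and then down to $\mathcal N$. Hence $\mathcal N$ satisfies the $\Sigma_{n+3}$-sentences that are true in $\mathcal A$, and these include the axioms of $\M^-$. If $\mathcal A$ satisfies powerset, then so does $\mathcal N$, because $\Pw(x)\in\Pw(\Pw(t))$ whenever $x\in t$ and $t$ is transitive.

Finally, suppose that $\mathcal N\models(\forall x\in a)\exists y\,\phi(x,y)$, where $\phi$ is $\Pi_{n+1}$ with parameters in $N$. No element of $\mathcal K$ realises
$$\{x\in a\}\cup\{(\forall y\in t)\neg\phi(x,y)\mid t\in A\},$$
since such an element would belong to $N$ and have a witness in $N$. By saturation, some finite subset is not realised. The union of the finitely many $t$ involved is a collecting set in $\mathcal K$, and hence in $\mathcal N$.
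\end{proof}

We end with three questions that our methods leave open.

\begin{question}
Is it consistent with $\ZF$ that $x=\Pw(y)$ is $\Sigma_1$ in the parameter $\omega_1$?
\end{question}

\begin{question}
Is it consistent with $\ZF$ and Dependent Choice that $x=\Pw(y)$ is $\Sigma_1$ in some parameter?
\end{question}

\begin{question}
Is there a model of $\ZF$ in which all of the inclusions in (\ref{eq:chain}) are proper, even when parameters are allowed?
\end{question}

\begin{thebibliography}{KMS}

\bibitem[Avi]{avi02} Avigad, Jeremy. ``Saturated models of universal theories''. \emph{Annals of Pure and Applied Logic}. Vol. 118. 2002. pp 219--234.

\bibitem[Gai]{gai72} Gaifman, Haim. ``A note on models and submodels of arithmetic''. \emph{Conference in Mathematical Logic --- London '70}. Lecture Notes in Mathematics. Vol. 255. Springer. 1972. pp 128--144.

\bibitem[HP]{hp66} Hedrl\'{\i}n, Zden\v{e}k and Pultr, Ale\v{s}. ``On full embeddings of categories of algebras''. \emph{Illinois Journal of Mathematics}. Vol. 10. 1966. pp 392--406.

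\bibitem[Jec]{jec73} Jech, Thomas. \emph{The Axiom of Choice}. North-Holland. 1973.

\bibitem[KS]{ks16} Kaplan, Itay and Shelah, Saharon. ``Forcing a countable structure to belong to the ground model''. \emph{Mathematical Logic Quarterly}. Vol. 62. 2016. pp 530--546.

\bibitem[Kar]{kar20} Karagila, Asaf. ``The Morris model''. \emph{Proceedings of the American Mathematical Society}. Vol. 148. 2020. pp 1311--1323.

\bibitem[KMS]{kms16} Knight, Julia; Montalb\'an, Antonio and Schweber, Noah. ``Computable structures in generic extensions''. \emph{The Journal of Symbolic Logic}. Vol. 81. 2016. pp 814--832.

\bibitem[LZ]{lz20} Larson, Paul B. and Zapletal, Jind\v{r}ich. \emph{Geometric Set Theory}. Mathematical Surveys and Monographs. Vol. 248. American Mathematical Society. 2020.

\bibitem[L\'ev]{lev65} L\'evy, Azriel. \emph{A hierarchy of formulas in set theory}. Memoirs of the American Mathematical Society. No. 57. 1965.

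\bibitem[Mat]{mat01} Mathias, Adrian R. D. ``The strength of Mac Lane set theory''. \emph{Annals of Pure and Applied Logic}. Vol. 110. 2001. pp 107--234.

\bibitem[McK]{mck19} McKenzie, Zachiri. ``On the relative strengths of fragments of collection''. \emph{Mathematical Logic Quarterly}. Vol. 65. 2019. pp 80--94.

\bibitem[Tak]{tak72} Takahashi, Moto-o. ``$\tilde{\Delta}_1$-definability in set theory''. \emph{Conference in Mathematical Logic --- London '70}. Lecture Notes in Mathematics. Vol. 255. Springer. 1972. pp 281--304.

\bibitem[Usu]{usu21} Usuba, Toshimichi. ``Choiceless L\"owenheim--Skolem property and uniform definability of grounds''. \emph{Advances in Mathematical Logic}. Springer Proceedings in Mathematics and Statistics. Vol. 369. 2021. pp 161--179.

\end{thebibliography}

\end{document}
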